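\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Hecke Subalgebras and Additive Convolution]{Hecke Subalgebras and Additive Convolution for the Metaplectic Double Cover of $\SL_2(\Q_p)$}
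\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime, let $n\geq2$, and let $\eta$ be the trivial or the quadratic character modulo $p$. Baruch, Karameris and Purkait proved that the genuine Hecke algebra $H(\ov{\SL_2(\Z_p)}//\ov{K_0(p^n)},\eta)$ is commutative of dimension $2n$, and presented it by generators and relations. We give a short proof of their theorem. Restriction to the lower unipotent subgroup is injective on this algebra, and it turns the Hecke product into additive convolution on $\Z/p^n\Z$ plus an explicit constant. Commutativity is then evident, and the relations reduce to three elementary identities on $\F_p$.

We also recover the irreducible constituents of the associated induced representation, with their dimensions and Hecke eigenvalues.
\end{abstract}

\subjclass[2020]{Primary 20C08; Secondary 11F70, 11F37, 22E50.}
\keywords{Metaplectic groups, Hecke algebras, additive convolution, Schur rings.}

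\maketitle

\section{Introduction}

Newforms of half-integral weight, studied classically by Kohnen \cite{Kohnen} and Ueda \cite{Ueda}, can be approached one prime at a time through the Hecke algebras of the double cover of $\SL_2(\Q_p)$. For odd $p$ and level $p^n$, Baruch, Karameris and Purkait \cite{BKP} base this approach on the subalgebra $H$ of functions supported over $\SL_2(\Z_p)$. Their structure theorem \cite[Theorem~1]{BKP} states that, for a trivial or quadratic character $\eta$, the algebra $H$ is commutative of dimension $2n$, and it gives the multiplication table of the double coset basis.

In this paper we derive the whole theorem from one identity. For $f\in H$, let $f^\flat(t)$ be the value of $f$ at $\smat{1}{0}{t}{1}$, where $t\in\Z/p^n\Z$. Then $f^\flat$ determines $f$, and
\[
(f_1*f_2)^\flat(t)=\sum_{s\in\Z/p^n\Z}f_1^\flat(s)f_2^\flat(t-s)
+\eta(-1)p^{n-1}f_1^\flat(1)f_2^\flat(1).
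\]
The proof of this identity takes one matrix multiplication. Its right side is symmetric in $f_1$ and $f_2$, and for basis elements it can be evaluated on $\F_p$.

The proof in \cite{BKP} follows the method used for $\GL_2$ by Baruch and Purkait \cite{BP}; see also Karameris \cite{Karameris}. It decomposes each double coset into single cosets. For each type of product it then finds the support and evaluates the product there, which involves counting points with unit coordinates on conics and lifting them modulo powers of $p$. Commutativity is read from the finished table. The identity above replaces these steps, and it treats $p\equiv1$ and $p\equiv3\pmod4$ together.

The dimension and commutativity of $H$ also follow from earlier work on restriction to a maximal compact subgroup, a problem studied for $\GL_2$ by Casselman \cite{Casselman}. For $\SL_2$, Nevins \cite{Nevins} lists the double cosets and gives the multiplicity-free decomposition of the relevant induced representations; see also \cite{NevinsPatterns}, which records an earlier determination of the branching rules by Tuvell. For covering groups, the dimension count is carried out by Karimianpour \cite{Karimianpour}. These facts do not by themselves give the multiplication table, and we use none of them.

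The idea of computing a double coset algebra inside the group algebra of a simply transitive subgroup is due to Schur \cite{Schur}; see \cite[Chapter~IV]{Wielandt}. Our argument adapts it. The lower unipotent subgroup is simply transitive on only part of the projective line over $\Z/p^n\Z$, and the observation made here is that the other points contribute a constant.

Section~2 describes $H$ by functions on $\Z/p^n\Z$ and proves the product formula. Section~3 obtains the relations and the structure theorem, and then deduces the decomposition of the induced representation given in \cite[\S3.1]{BKP}. We do not revisit the applications in \cite[\S\S4--5]{BKP} to individual families of representations and to Ueda's twisting operator.

\section{The Hecke Subalgebra and Functions on $\Z/p^n\Z$}

Fix an odd prime $p$ and an integer $n\geq2$. Put $K=\SL_2(\Z_p)$, and let $K_n=K_0(p^n)$ be the subgroup of matrices with lower-left entry in $p^n\Z_p$. A bar denotes the inverse image in the metaplectic double cover. Since $p$ is odd, the cover splits over $K$ \cite[Proposition~2.8]{Gelbart}. We use the same splitting as \cite{BKP} to write $\ov K=K\times\{\pm1\}$.

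Let $\chi$ be the Legendre symbol modulo $p$, with $\chi(0)=0$, and fix an integer $\lambda$ with $\chi(\lambda)=-1$. Let $\eta$ be either the trivial character of $\Z_p^\times$ or $\chi$. It defines a genuine character $\left(\smat abcd,\epsilon\right)\mapsto\epsilon\eta(d)$ of $\ov{K_n}$, also written $\eta$. This character is real, so complex conjugates can be omitted. The algebra $H=H(\ov K//\ov{K_n},\eta)$ consists of the functions $f:\ov K\to\C$ with
\[
f(kgk')=\eta(k)f(g)\eta(k')\qquad(k,k'\in\ov{K_n},\ g\in\ov K).
\]
Its product is convolution for the Haar measure giving $\ov{K_n}$ volume one.

Put $R=\Z/p^n\Z$ and $\Gamma=\SL_2(R)$, and let $B$ be the upper triangular subgroup of $\Gamma$. For $f\in H$ we have $f((g,\epsilon))=\epsilon f((g,1))$, and $f((g,1))$ depends only on $g$ modulo $p^n$. Writing $f(g)$ for this value identifies $H$ with the space of functions on $\Gamma$ that transform by $\eta$ under $B$ on both sides. The product becomes
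\begin{equation}\label{eq:conv}
(f_1*f_2)(g)=\sum_{z\in\Gamma/B}f_1(z)f_2(z^{-1}g).
\end{equation}

For $t\in R$ and $u\in R^\times$, put
\[
x(t)=\mat1t01,\quad y(t)=\mat10t1,\quad
h(u)=\mat u00{u^{-1}},\quad w=\mat01{-1}0.
\]
The group $1+pR$ has odd order, so it consists of squares. Thus a unit $u$ is a square exactly when $\chi(u)=1$. Let $\cA$ be the space of functions $\phi:R\to\C$ such that
\[
\phi(u^2t)=\phi(t)\quad\text{and}\quad\phi(u)=\eta(u)\phi(1)
\qquad(u\in R^\times,\ t\in R).
\]

\begin{lem}\label{lem:restriction}
For $f\in H$ put $f^\flat(t)=f(y(t))$. Then $f\mapsto f^\flat$ is a linear bijection from $H$ onto $\cA$.
\end{lem}

\begin{proof}
For $g=\smat abcd\in\Gamma$, at least one of $c,d$ is a unit, and
\begin{equation}\label{eq:factor}
\begin{aligned}
g&=x\bigl(\tfrac{a-1}c\bigr)\,y(c)\,x\bigl(\tfrac{d-1}c\bigr),
&\quad f(g)&=f^\flat(c)
&&\text{if }c\in R^\times,\\
g&=\smat{d^{-1}}b0d\,y(c/d),
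&\quad f(g)&=\eta(d)f^\flat(c/d)
&&\text{if }d\in R^\times.
\end{aligned}
\end{equation}
Hence $f^\flat$ determines $f$. Comparing the two lines for a matrix with $c=d=u$ gives $f^\flat(u)=\eta(u)f^\flat(1)$. Also $y(u^2t)=h(u)^{-1}y(t)h(u)$, so $f^\flat\in\cA$.

Conversely, given $\phi\in\cA$, define $f(g)=\phi(c)$ if $c\in R^\times$, and $f(g)=\eta(d)\phi(c/d)$ if $c\in pR$. The bottom rows of $h(u)g$, $gh(u)$, $x(s)g$ and $gx(s)$ are
\[
(u^{-1}c,u^{-1}d),\qquad(uc,u^{-1}d),\qquad(c,d),\qquad(c,d+sc).
\]
By the definition of $\cA$, the first two changes multiply $f(g)$ by $\eta(u)$. The last two leave it unchanged, because for $c\in pR$ the ratio $(d+sc)/d\in1+pR$ is a square. The elements $h(u)$ and $x(s)$ generate $B$, so $f\in H$. Clearly $f^\flat=\phi$.
\end{proof}

The ring $R$ is the disjoint union of $\{0\}$, $R^\times$, and the $2n-2$ sets
\[
O_{r,\delta}=\delta p^r(R^\times)^2=\{p^rt:\chi(t)=\chi(\delta)\},
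\qquad1\leq r\leq n-1,\quad\delta\in\{1,\lambda\},
\]
where $\#O_{r,\delta}=\frac{p-1}2p^{n-r-1}$. Write $\one_S$ for the characteristic function of a set $S$. By Lemma~\ref{lem:restriction}, $H$ has a basis of $2n$ elements $\cI,\cV_{r,\delta},\cU_0$ defined by
\begin{equation}\label{eq:basis}
\cI^\flat=\one_{\{0\}},\qquad
\cV_{r,\delta}^\flat=\one_{O_{r,\delta}},\qquad
\cU_0^\flat(t)=\begin{cases}\eta(-t),&t\in R^\times,\\0,&t\in pR.\end{cases}
\end{equation}

These are the generators used in \cite{BKP}. Indeed, by \eqref{eq:factor} every double coset contains some $y(t)$. The double coset $By(t)B$ stays the same as $t$ runs through $O_{r,\delta}$ (conjugate by $h(u)$) or through $R^\times$ (take $c=d$ in \eqref{eq:factor}). So each of $\cI,\cV_{r,\delta},\cU_0$ is supported on a single double coset, and they take the value $1$ at the identity, at $y(\delta p^r)$ and at $w$, respectively.

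For functions on $R$ or on $\F_p$, we denote additive convolution by
\[
(\phi_1\star\phi_2)(t)=\sum_s\phi_1(s)\phi_2(t-s).
\]

\begin{prop}[Product formula]\label{prop:product}
For $f_1,f_2\in H$ and $t\in R$,
\begin{equation}\label{eq:product}
(f_1*f_2)^\flat(t)=(f_1^\flat\star f_2^\flat)(t)
+\eta(-1)p^{n-1}f_1^\flat(1)f_2^\flat(1).
\end{equation}
In particular, $H$ is commutative.
\end{prop}

\begin{proof}
A coset $zB$ is specified by the first column of $z$ up to a unit. Hence $\Gamma/B$ is represented by the matrices $y(s)$ with $s\in R$, together with the matrices $z_s=\smat s{-1}10$ with $s\in pR$. Take $g=y(t)$ in \eqref{eq:conv}. The terms $z=y(s)$ add up to $(f_1^\flat\star f_2^\flat)(t)$. For $s\in pR$, the lower-left entry of $z_s$ is $1$, and that of
\[
z_s^{-1}y(t)=\mat t1{st-1}s
\]
is congruent to $-1$ modulo $p$. By \eqref{eq:factor}, each of the $p^{n-1}$ remaining terms is therefore
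\[
f_1^\flat(1)f_2^\flat(st-1)=\eta(-1)f_1^\flat(1)f_2^\flat(1).
\]
This proves \eqref{eq:product}. Its right side is symmetric in $f_1,f_2$, and $f\mapsto f^\flat$ is injective, so $H$ is commutative.
\end{proof}

\section{Relations}

From now on we write products in $H$ by juxtaposition. Following \cite{BKP}, put
\[
\cV_r=\cV_{r,1}+\cV_{r,\lambda},\qquad
\cW_r=\cV_{r,1}-\cV_{r,\lambda},\qquad
\cY_r=\cI+\sum_{j=r}^{n-1}\cV_j
\]
for $1\leq r\leq n-1$, and put $\cY_n=\cI$. Thus $\cY_r^\flat=\one_{p^rR}$. The only basis element with $f^\flat(1)\neq0$ is $\cU_0$. So the constant in \eqref{eq:product} vanishes for every product of two basis elements except $\cU_0^2$.

For a function $\alpha$ on $\F_p$ and $0\leq r\leq n-1$, let $[\alpha]_r$ be the function on $R$ that vanishes outside $p^rR$ and has value $\alpha(t\bmod p)$ at $p^rt$. The map $p^rt\mapsto t\bmod p$ is a homomorphism from $p^rR$ onto $\F_p$ with kernel of order $p^{n-r-1}$. Hence
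\begin{equation}\label{eq:inflate}
[\alpha]_r\star[\alpha']_r=p^{n-r-1}[\alpha\star\alpha']_r.
\end{equation}
On $\F_p$, let $\one_0$ be the characteristic function of $0$, and put $\nu=1-\one_0$. Then
\begin{equation}\label{eq:dictionary}
\cY_{r+1}^\flat=[\one_0]_r\quad(r\geq0),\qquad
\cV_r^\flat=[\nu]_r,\quad\cW_r^\flat=[\chi]_r\quad(r\geq1).
\end{equation}
The following identities are classical.

\begin{lem}\label{lem:Fp}
On $\F_p$ we have
\[
\nu\star\nu=(p-1)\one_0+(p-2)\nu,\qquad\nu\star\chi=-\chi,
\]
\[
\chi\star\chi=\chi(-1)\bigl((p-1)\one_0-\nu\bigr).
\]
\end{lem}

\begin{proof}
The value $(\nu\star\nu)(t)$ is the number of $s\notin\{0,t\}$. The second identity follows from $\sum_s\chi(s)=0$. Finally, $(\chi\star\chi)(t)=\sum_{s\neq0}\chi(t/s-1)$. For $t=0$ this is $(p-1)\chi(-1)$. For $t\neq0$ the argument $t/s-1$ runs through $\F_p\setminus\{-1\}$, so the sum is $-\chi(-1)$.
\end{proof}

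\begin{prop}\label{prop:same}
For $1\leq r\leq n-1$,
\begin{equation}\label{eq:VW}
\begin{aligned}
\cV_r^2&=p^{n-r-1}\bigl((p-1)\cY_{r+1}+(p-2)\cV_r\bigr),\\
\cV_r\cW_r&=\cW_r\cV_r=-p^{n-r-1}\cW_r,\\
\cW_r^2&=\chi(-1)p^{n-r-1}\bigl((p-1)\cY_{r+1}-\cV_r\bigr).
\end{aligned}
\end{equation}
Equivalently, for $\delta,\mu\in\{1,\lambda\}$,
\begin{multline}\label{eq:VV}
\cV_{r,\delta}\cV_{r,\mu}=\frac{p^{n-r-1}}4
\Bigl((p-1)\bigl(1+\chi(-\delta\mu)\bigr)\cY_{r+1}\\
+\sum_{\beta\in\{1,\lambda\}}
\bigl(p-2-\chi(-\delta\mu)-\chi(\beta\delta)-\chi(\beta\mu)\bigr)\cV_{r,\beta}\Bigr).
\end{multline}
\end{prop}

\begin{proof}
By \eqref{eq:product}, \eqref{eq:inflate} and \eqref{eq:dictionary}, the three relations \eqref{eq:VW} are the three identities of Lemma~\ref{lem:Fp}. For \eqref{eq:VV}, write $2\cV_{r,\delta}=\cV_r+\chi(\delta)\cW_r$ and substitute \eqref{eq:VW} in
\[
4\cV_{r,\delta}\cV_{r,\mu}
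=\cV_r^2+\bigl(\chi(\delta)+\chi(\mu)\bigr)\cV_r\cW_r+\chi(\delta\mu)\cW_r^2.
\qedhere
\]
\end{proof}

Setting $\chi(-1)=1$ and $\chi(-1)=-1$ in \eqref{eq:VV} gives the six formulas of \cite[Proposition~3.2]{BKP}.

\begin{prop}\label{prop:different}
Let $1\leq j\leq n-1$ and $\delta,\mu\in\{1,\lambda\}$. If $f=\cU_0$, or $f=\cV_{r,\mu}$ with $r<j$, then
\[
\cV_{j,\delta}f=f\cV_{j,\delta}=\frac{p-1}2p^{n-j-1}f.
\]
\end{prop}

\begin{proof}
The function $f^\flat$ is invariant under translation by $p^jR$, which contains $O_{j,\delta}$. So \eqref{eq:product} gives $(\cV_{j,\delta}f)^\flat=\one_{O_{j,\delta}}\star f^\flat=(\#O_{j,\delta})f^\flat$.
\end{proof}

\begin{prop}\label{prop:U}
We have
\[
\cU_0^2=\begin{cases}
p^n\cY_1+p^{n-1}(p-1)\cU_0,&\eta=1,\\
\chi(-1)p^n\cY_1,&\eta=\chi.
\end{cases}
\]
\end{prop}

\begin{proof}
We apply \eqref{eq:product}, \eqref{eq:inflate} and Lemma~\ref{lem:Fp}. If $\eta=1$, then $\cU_0^\flat=[\nu]_0$ and
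\[
(\cU_0^2)^\flat=p^{n-1}[\nu\star\nu+1]_0=p^{n-1}[p\one_0+(p-1)\nu]_0.
\]
If $\eta=\chi$, then $\cU_0^\flat=\chi(-1)[\chi]_0$ and
\[
(\cU_0^2)^\flat=p^{n-1}[\chi\star\chi+\chi(-1)]_0=\chi(-1)p^n[\one_0]_0.
\qedhere
\]
\end{proof}

Propositions~\ref{prop:different} and~\ref{prop:U} are the remaining relations of \cite[Propositions~3.3--3.5]{BKP}. We arrive at the theorem of Baruch, Karameris and Purkait.

\begin{thm}\label{thm:main}
Let $p$ be odd, let $n\geq2$, and let $\eta$ be trivial or quadratic. Then $H(\ov K//\ov{K_n},\eta)$ is commutative of dimension $2n$. The elements
\[
\cI,\quad\cU_0,\quad\cV_{r,1},\quad\cV_{r,\lambda}\qquad(1\leq r\leq n-1)
\]
form a basis, $\cI$ is the identity, and Propositions~\ref{prop:same}, \ref{prop:different} and~\ref{prop:U} give a complete set of defining relations among them.
\end{thm}

\begin{proof}
The basis is \eqref{eq:basis}. Proposition~\ref{prop:product} shows that $H$ is commutative with identity $\cI$. The abstract algebra with identity $\cI$ and the stated generators and relations maps onto $H$. Its dimension is at most $2n$, since the relations express every product of two generators as a linear combination of generators. The map is therefore an isomorphism.
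\end{proof}

\subsection{The constituents of the induced representation}

Let $I(n)=\Ind_{\ov{K_n}}^{\ov K}\eta$. As in Section~2, we view its vectors as functions $\varphi$ on $\Gamma$ with $\varphi(bg)=\eta(b)\varphi(g)$ for $b\in B$. Its $(\ov{K_n},\eta)$-fixed vectors, meaning those on which $\ov{K_n}$ acts by $\eta$, form the space $H$. By Frobenius reciprocity, left convolution identifies $H$ with $\End_{\ov K}I(n)$. Since $(f*\varphi)(g)=\sum_{z\in B\backslash\Gamma}f(gz^{-1})\varphi(z)$, the matrix of $f$ has all diagonal entries equal to $f^\flat(0)$. Thus
\begin{equation}\label{eq:trace}
\operatorname{tr}\bigl(f\mid I(n)\bigr)=(p+1)p^{n-1}f^\flat(0).
\end{equation}

Put $\cW_0=\cU_0$, $e_0=0$, and $e_j=p^{j-n}\cY_j$ for $1\leq j\leq n$. Fix a square root of $p^*=\chi(-1)p$. For $0\leq r\leq n-1$ let $\theta_r^\pm=\pm\sqrt{p^*}$, except that $(\theta_0^+,\theta_0^-)=(p,-1)$ when $\eta=1$. Define
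\[
P_r=e_{r+1}-e_r,\qquad T_r=p^{r+1-n}\cW_r,\qquad
E_r^\pm=\frac{T_r-\theta_r^\mp P_r}{\theta_r^\pm-\theta_r^\mp}.
\]
Up to scalars, the $E_r^\pm$ are the eigenvectors of \cite[\S3.1]{BKP}, where dimensions are also found from traces. Normalizing them to be idempotents makes each dimension a single value of \eqref{eq:trace}.

\begin{cor}\label{cor:decomposition}
The representation $I(n)$ is the direct sum of the $2n$ pairwise inequivalent irreducible representations $\sigma_r^\pm=E_r^\pm*I(n)$, $0\leq r\leq n-1$. The $(\ov{K_n},\eta)$-fixed space of $\sigma_r^\pm$ is $\C E_r^\pm$. On $\sigma_r^\pm$,
\[
\cY_j\text{ acts by }\begin{cases}p^{n-j},&j>r,\\0,&j\leq r,\end{cases}
\qquad
\cW_j\text{ acts by }\begin{cases}p^{n-r-1}\theta_r^\pm,&j=r,\\0,&j\neq r.\end{cases}
\]
For $r\geq1$ we have $\dim\sigma_r^\pm=p^{r-1}(p^2-1)/2$. The dimensions of $\sigma_0^+$ and $\sigma_0^-$ are $1$ and $p$ if $\eta=1$, and both are $(p+1)/2$ if $\eta=\chi$.
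\end{cor}

\begin{proof}
For $j\geq1$, formula \eqref{eq:product} says that $(e_jf)^\flat$ is the average of the translates of $f^\flat$ by $p^jR$. Hence $e_ie_j=e_{\min(i,j)}$, and $e_jT_r$ equals $T_r$ for $j>r$ and $0$ for $j\leq r$. So the $P_r$ are orthogonal idempotents with sum $\cI$, and $P_rT_r=T_r$. The last relation in \eqref{eq:VW} and Proposition~\ref{prop:U} read $T_r^2=p^*P_r$, except that $T_0^2=pP_0+(p-1)T_0$ when $\eta=1$. In all cases
\[
(T_r-\theta_r^+P_r)(T_r-\theta_r^-P_r)=0.
\]
Therefore the $E_r^\pm$ are orthogonal idempotents with $E_r^++E_r^-=P_r$ and $T_rE_r^\pm=\theta_r^\pm E_r^\pm$. This gives the direct sum and the eigenvalues.

Since $T_r^\flat(0)=0$, formula \eqref{eq:trace} gives
\[
\dim\sigma_r^\pm=(p+1)p^{n-1}P_r^\flat(0)\,\frac{\theta_r^\mp}{\theta_r^\mp-\theta_r^\pm}.
\]
Here $P_0^\flat(0)=p^{1-n}$, and $P_r^\flat(0)=(p-1)p^{r-n}$ for $r\geq1$. The stated dimensions follow. In particular the $2n$ idempotents $E_r^\pm$ are nonzero, so they form a basis of $H=\End_{\ov K}I(n)$. Their images are thus irreducible and pairwise inequivalent, with fixed spaces $E_r^\pm H=\C E_r^\pm$.
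\end{proof}

\begin{remark}
An extension to other local fields of odd residual characteristic is anticipated in the introduction of \cite{BKP}. The proofs above give it for Theorem~\ref{thm:main} and Corollary~\ref{cor:decomposition}. If $\mathfrak o$ is the ring of integers, $\varpi$ a uniformizer and $\F_q$ the residue field, take $R=\mathfrak o/\varpi^n\mathfrak o$ and let $\chi$ be the quadratic character of $\F_q$, with $\lambda$ a nonsquare unit. Then replace $p$ by $\varpi$ where it denotes a ring element, and by $q$ where it denotes a number.
\end{remark}

\end{document}
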